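\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fN}{{\mathfrak N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[Minimal weakly isotropic forms]
{The minimal weakly isotropic forms over real function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a real function field in $d$ variables over $\bR$, and let
$w(K)$ be the largest dimension of a minimal weakly isotropic quadratic
form over $K$. We prove that $w(K)$ is the sum of the two leading terms
in the binary expansion of $d$, for all $d$ outside an explicit set of
density zero. We also prove $w(K)=d$ when $d\ge 2$ is a power of $2$.
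In particular, Becher's invariant $w$ is unbounded on the rational
function fields over $\bR$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a real field, i.e., $-1$ is not a sum of squares in $K$.
Let $q$ be a nondegenerate quadratic form over $K$. It is called
{\it weakly isotropic} if the orthogonal sum of some number of copies of
$q$ is isotropic. It is {\it minimal} weakly isotropic if in addition
no proper subform of $q$ is weakly isotropic. Following Becher
\cite{Be}, we write
\[ w(K)=\sup\{\dim q\ |\ q \text{ is minimal weakly isotropic over } K\}.\]
For instance, if $w(K)=2$, then each torsion form over $K$ is an
orthogonal sum of binary torsion forms. Archita and Becher
\cite{Ar-Be} consider it plausible that $w(K)$ can be arbitrarily
large or infinite, but they point out that there is no confirmed
example with $w(K)>3$.

Our aim is to compute $w(K)$ when $K$ is a {\it real function field
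of dimension $d$}, that is, a real field which is finitely generated of
transcendence degree $d$ over $\bR$. The basic example is
$K=\bR(x_1,\dots,x_d)$. The answer involves the binary expansion of
$d$. For a positive integer $m$, let $\mu(m)$ be the largest integer
$\le m$ with at most two nonzero binary digits.

\begin{thm}\label{main}
Let $K$ be a real function field of dimension $d\ge 2$.

$(1)$ We have $w(K)\le \min(d,\mu(d+1))$.

$(2)$ If $2^a\le d$, then $w(K)\ge 2^a$.

$(3)$ If $0\le b<a$ and $2^a+2^b+a\le d$, then $w(K)\ge 2^a+2^b$.
\end{thm}

These upper and lower bounds coincide for almost all $d$.

\begin{cor}\label{values}
Let $K$ be a real function field of dimension $d\ge 2$. If $d$ is a power
of $2$, then $w(K)=d$. For $b<a$, we have
\[ w(K)=2^a+2^b\quad \text{when}\quad
   2^a+2^b+a\le d\le 2^a+2^{b+1}-2.\]
\end{cor}

So the field $\bR(x_1,\dots,x_4)$ already has $w=4$. For
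$28\le d\le 30$ we get $w=24$, for $53\le d\le 62$ we get $w=48$,
and for $102\le d\le 126$ we get $w=96$.

{\bf Remark.}
We do not determine $w(K)$ for every $d$. Among the $2^a$ integers
$2^a\le d<2^{a+1}$, at most $a(a+1)$ are not covered by
Corollary \ref{values}. They include most small $d$. For these we have
only the bounds in Theorem \ref{main}.

We outline the proof. A minimal form of dimension $n\ge 3$ extends to an
everywhere indefinite form on a vector bundle $V$ over the real points
of some model $X$ of $K$. A rational section of $\bP(V)$ which misses a
certain $d$-dimensional subset $B$ would give a weakly isotropic
hyperplane. By Springer's theorem, a multisection of odd degree is
enough. Such a multisection exists if there is a relation
\[ T^{n-1}+z_1T^{n-2}+\dots+z_{n-1}=0\quad \text{in}\ H^*(B;\bZ/2),\]
where $T$ is the tautological class and the $z_j$ are algebraic classes.
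The set $B$ has two strata, and the Steenrod squares give one power of
$2$ for each stratum. This is the source of the two binary digits. For
the lower bounds, we compute intersection numbers mod $2$ on products of
projective spaces.

The relations from Steenrod squares which we use go back to Brown and
Peterson \cite{Br-Pe}. Mod $2$ classes on real models were used
by Swan \cite{Sw} and Kucharz \cite{Ku} to bound from below the number
of generators of ideals in Pr\"ufer domains. Our lower bounds are
obstructions of a similar kind.

The sections are arranged as follows.
In $\S 2$, we collect the known results on real varieties which we need.
In $\S 3$, we construct models of a minimal form.
In $\S 4$, we define $B$ and find the relations in its cohomology.
In $\S 5$, we deduce the upper bound.
In $\S 6$ and $\S 7$, we construct minimal forms of dimension $2^a$
and $2^a+2^b$ respectively.
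In $\S 8$, we give the consequences for large $d$.

\section{Real varieties and algebraic cycles}

All homology and cohomology groups have coefficients in $\bZ/2$.
A {\it model} of a real function field $K$ of dimension $d$ is a smooth
projective $\bR$-variety $X$ with function field $K$. Then $X(\bR)$ is a
nonempty closed $d$-manifold, and each nonempty Zariski open subset of
$X$ meets it in a dense set. We use resolution of singularities and
principalization of ideals \cite{Hi} freely.

By an {\it algebraic bundle} on $X(\bR)$, we mean a vector bundle on a
Zariski open subset of $X$ containing $X(\bR)$. {\it Regular} functions
and sections are also taken on such open subsets. The following facts
are standard \cite{Bo-Co-Ro}.

(a) (Stone--Weierstrass) Each continuous section of an algebraic bundle
on $X(\bR)$ is a uniform limit of regular sections.

(b) (Artin) An element of $K$ which is nonnegative on the real points of
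a nonempty Zariski open subset is a sum of squares in $K$.

(c) For each $x\in X(\bR)$, there is an ordering of $K$ in which all
functions that are regular and positive at $x$ are positive.

(d) (Tarski) An inequality which holds on a semialgebraic subset of
$X(\bR)$ also holds at the points of that subset with values in any
ordered field extension of $\bR$.

Recall that an extension of odd degree of a real field is real.

\begin{thm}\label{springer} (Springer, \cite[VII.2.7]{La})
If a quadratic form becomes isotropic over a field extension of odd
degree, then it is isotropic.
\end{thm}

Let $P$ be a compact nonsingular real algebraic set. A homology class of
$P$ is {\it algebraic} if it is a sum of fundamental classes of Zariski
closed subsets. Equivalently, it is $h_*[N]$ for a regular map
$h:N\to P$ from a compact nonsingular real algebraic set. The Poincar\'e
duals of these classes form a subring $H^*_{alg}(P)$ of $H^*(P)$. It
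contains the Stiefel--Whitney classes of algebraic bundles, and it is
preserved by pull-backs and push-forwards along regular maps
(\cite{Bo-Ha}, \cite{Bo-Co-Ro}, \cite{Ak-Ki}). Similarly, a class in the
unoriented bordism group $\fN_*(P)$ is {\it algebraic} if it is
represented by such a map $h$.

\begin{thm}\label{approx} (\cite[Theorem 2.8.4]{Ak-Ki}, \cite{Be-To})
Let $M\to P$ be a smooth map from a closed manifold, whose bordism class
is algebraic. Then it is approximated arbitrarily well by regular maps
$N\to P$, where $N$ is a nonsingular real algebraic set identified with
$M$ by a diffeomorphism.
\end{thm}

We use this theorem in the following form. (For the algebraic bordism
classes, see also \cite{Is-Sc}.)

\begin{lemma}\label{move}
Let $U\subset P$ be open in the Euclidean topology. Let $c\in H_d(P)$ be
an algebraic class in the image of $H_d(U)$. Then $c=h_*[N]$ for a
regular map $h:N\to P$ from a compact nonsingular real algebraic set
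of dimension $d$, with $h(N)\subset U$.
\end{lemma}

\begin{proof}
By Thom \cite{Th}, there is a stable natural section
$s:H_*(-)\to \fN_*(-)$ of the fundamental class map, and it induces
$\fN_*\otimes H_*(-)\cong \fN_*(-)$. Each element of $\fN_*$ is
represented by a nonsingular real algebraic set \cite{Mi}.

We show by induction on the degree that $s(c)$ is algebraic for each
algebraic class $c$. Write $c=h'_*[N']$ with $h'$ regular. For a
homogeneous basis $\{m_i\}$ of $\fN_{>0}$, we have
\[ [N'\to P]=s(c)+\sum m_i\,s(c_i).\]
Each $c_i$ is the value of a stable operation $\fN_*(-)\to H_*(-)$ on
the left hand side. So $c_i=h'_*(\omega_i\cap [N'])$, where $\omega_i$
is a polynomial in the Stiefel--Whitney classes of $N'$. Thus $c_i$ is
algebraic of smaller degree. By induction each $s(c_i)$ is algebraic,
and hence so is $s(c)$.

By naturality, $s(c)$ is represented by a smooth map with image in $U$.
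Apply Theorem \ref{approx} to this map.
\end{proof}

\begin{lemma}\label{odd}
A real function field $K$ of dimension $d\ge 2$ is an extension of odd
degree of $\bR(x_1,\dots,x_d)$.
\end{lemma}

\begin{proof}
Let $H$ be a very ample divisor on a model of $K$. Blow up a real point,
and let $E$ be the exceptional divisor. Then $2H-E$ is very ample of
degree $2^dH^d-1$. A general linear projection to $\bP^d$ is finite of
this odd degree.
\end{proof}

\section{Good models}

Let $V$ be an algebraic bundle on $X(\bR)$. Let $A$ be a regular
symmetric bilinear form on $V$ with values in an algebraic line bundle
$\Lambda$. We call $A$ {\it indefinite} if at each real point $x$, the
form $A_x$ (which may be degenerate) takes values of both signs. This
does not depend on the orientation of $\Lambda_x$. The generic fiber of
$A$ is a quadratic form over $K$, defined up to a scalar.

\begin{lemma}\label{crit}
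If $A$ is indefinite, then its generic fiber $q$ is weakly isotropic.
\end{lemma}

\begin{proof}
Regard $A$ as a surjection $Sym^2V\to \Lambda$. In each real fiber of
its kernel, the positive definite tensors form a nonempty open convex
set. By a partition of unity and (a), the kernel has a regular section
which is positive definite everywhere. Diagonalize it over $K$ as
$\sum s_i\,v_i\otimes v_i$. The $s_i$ are nonzero sums of squares by (b),
and $\sum s_iq(v_i)=0$.
\end{proof}

An indefinite form has rank at least $2$ at each real point. Near a
point where the rank is $2$, there is an orthogonal decomposition
$V=V_0\oplus V_1$ such that $A_0=A|V_0$ is nondegenerate of rank $2$.
There the $3\times 3$ minors of $A$ generate the same ideal as the
entries of $A|V_1$.

Let us call $(X,V,A)$ a {\it good model} of $q$ if $A$ is indefinite
with generic fiber $q$, and if near $X(\bR)$ the $3\times 3$ minors of
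$A$ generate the ideal of a smooth (possibly empty) divisor $D$. Then
$D(\bR)$ is the set of real points where $A$ has rank $2$. Near such a
point,
\begin{equation}\label{local}
 A=A_0\perp gA_1,
\end{equation}
where $g$ is an equation of $D$ and $A_1$ is nowhere zero.

\begin{lemma}\label{good}
A minimal weakly isotropic form $q$ of dimension $n\ge 3$ has a good model.
\end{lemma}

\begin{proof}
The form $q$ contains no hyperbolic plane, so it is anisotropic. Take
vectors $v_1,\dots,v_m$, not all zero, with $\sum q(v_i)=0$. By
minimality they span the whole space. So they define a rational map from
a model to the Grassmannian of $n$-dimensional quotients of $\bR^m$.
Resolving it, we get a model $X$ and a vector bundle $V$ generated by the
sections $v_i$. We also resolve the rational section of
$\bP(Sym^2V^*)$ given by $q$. Then $q$ extends to a nowhere zero form $A$
with values in a line bundle $\Lambda$. If $A_x$ were semidefinite at a
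real point, then $\sum A_x(v_i,v_i)=0$ would imply that all $v_i$ lie in
its kernel, i.e., $A_x=0$. Hence $A$ is indefinite.

After more blow-ups, the $3\times 3$ minors generate the ideal of a
divisor $G$ with simple normal crossings. Write $G=G_1+2G_2$ with $G_1$
reduced and $G_2$ effective. If two components of $G_1$ meet, we blow up
their intersection. This separates them, and the exceptional divisor has
even multiplicity. So we can assume that $G_1$ is smooth.

Delete the locus where $A$ has rank $\le 1$, which has no real points.
Near a point of $G$ we have $A=A_0\perp g_1g_2^2A_1$, where $g_i$ is an
equation of $G_i$ and $A_1$ is nowhere zero. Put
\[ V'=\{v\in V(G_2)\ |\ A(v,V)\subset \Lambda\}.\]
This sheaf equals $V$ outside $G$, and it equals $V_0\oplus g_2^{-1}V_1$
near $G$. On $V'$ the form becomes $A_0\perp g_1A_1$. Since $A_0$ is
indefinite along $G(\bR)$, we get a good model with $D=G_1$.
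\end{proof}

\begin{lemma}\label{curves}
When $d\ge 2$, the good model in Lemma \ref{good} can be taken so that
the restriction $H^{d-1}_{alg}(X(\bR))\to H^{d-1}(D(\bR))$ is surjective.
\end{lemma}

\begin{proof}
Take a point $x\in D(\bR)$. In (\ref{local}), choose a local basis $e,f$
of $V_0$ with $A_x(e,e)=A_x(f,f)=0$ and $A_x(e,f)=1$. Blow up $x$, and let
$\epsilon$ be a local equation of the exceptional divisor $E$. Let $V'$
be the sheaf of sections of the pull-back of $V$ whose values along $E$
lie in the hyperplane $\bR f\oplus (V_1)_x$. It is locally spanned by
$\epsilon e$, $f$ and $V_1$. On $V'$ the form takes values in
$\Lambda(-E)$, and
\[ \epsilon^{-1}A=
\begin{pmatrix} \epsilon A(e,e)& A(e,f)\\ A(e,f)& \epsilon^{-1}A(f,f)
\end{pmatrix}\perp (g/\epsilon)A_1.\]
The first block has determinant $-1$ along $E$. So we again have a good
model, whose divisor is the strict transform of $D$. A general real line
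in $E\cong \bP^{d-1}$ meets this divisor transversally in one point. We
do this for one point in each connected component of $D(\bR)$. The classes
of these lines restrict to a basis of the top cohomology of the new
$D(\bR)$.
\end{proof}

\section{The subset $B$ and the Wu classes}

We fix a good model of a form of dimension $n\ge 3$, and a regular
positive definite inner product $\la\ ,\ \ra$ on $V$. Let $P$ be the
space of lines in the real fibers of $V$, and let $T\in H^1_{alg}(P)$ be
the class of the tautological line bundle.

Let $\tilde X\to X(\bR)$ be the double cover consisting of pairs
$(x,o)$, where $o$ is an orientation of $\Lambda_x$. At such a pair, $A$
is a self-adjoint operator up to a positive factor. Let
$O\subset \tilde X$ be the open set where its least eigenvalue is simple,
and let $e(x,o)$ be the corresponding eigenline. Put
\[ \Sigma=\{(x,o)\ |\ A \text{ has exactly one negative eigenvalue,
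counted with multiplicity}\}.\]
Then $\Sigma\subset O$. It is closed in $\tilde X$, since $A$ has at least
one negative eigenvalue everywhere. Both points over $x$ lie in $\Sigma$
exactly when $x\in D(\bR)$.

Let $\Pi_x\subset V_x$ be the span of the lines $e(x,o)$ with
$(x,o)\in \Sigma$. We define
\[ B=\{\text{lines contained in some }\Pi_x\}\subset P.\]
Thus $B=B_1\cup B_2$, where $B_1\cong\Sigma$ consists of the lines
$e(x,o)$, and $B_2$ is the circle bundle $\bP(\Pi)$ over $D(\bR)$. These
are compact semialgebraic sets of dimension $\le d$.

\begin{lemma}\label{theta}
There is a continuous positive semidefinite self-adjoint operator
$\theta$ on $V$ with $Ker(\theta_x)=\Pi_x$. If $\xi\in V_x$ is not in
$\Pi_x$, then $A_x$ is indefinite on the hyperplane $(\theta\xi)^{\perp}$.
\end{lemma}

\begin{proof}
Take a continuous function $\rho:\tilde X\to [0,1]$ with support in $O$
and $\rho^{-1}(1)=\Sigma$. Let $p(x,o)$ be the orthogonal projection to
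$e(x,o)$, and put
\[ \theta_x=1-\sum_o\rho(x,o)\,p(x,o).\]
When both lines $e(x,\pm o)$ are defined, they are orthogonal. This gives
the first assertion. If $(x,o)\in\Sigma$, the hyperplane contains the
negative line $e(x,o)$. If $(x,o)\notin\Sigma$, there is a negative
definite plane, and it meets the hyperplane. So the hyperplane contains a
negative vector for each of the two orientations.
\end{proof}

Let $\chi Sq=\sum \chi Sq^k$ be the inverse of the total Steenrod square
$Sq$. The Wu class $v=\sum v_j$ of a manifold is the image under $\chi Sq$
of its total Stiefel--Whitney class.

\begin{lemma}\label{wu} (cf. \cite{Br-Pe})
Let $M$ be a $d$-manifold without boundary. Let $c$ be in $H^i(M)$ or in
the compactly supported cohomology $H^i_c(M)$. If $i+2k>d$, then
\[ \sum_{j=0}^k v_j\cdot \chi Sq^{k-j}(c)=0.\]
\end{lemma}

\begin{proof}
Let $y$ be a class of degree $d-i-k$, with compact support if
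$c\in H^i(M)$. By the Wu formula,
\[ \int_M v\cdot \chi Sq(c)\cdot y=\int_M Sq(\chi Sq(c)\cdot y)
  =\int_M c\cdot Sq^k(y).\]
This is zero because $k>d-i-k$. The lemma follows from Poincar\'e duality.
\end{proof}

Let us call a class in $H^m(P)$ {\it monic} if it can be written as
\[ T^m+z_1T^{m-1}+\dots+z_m\quad \text{with}\ z_j\in H^j_{alg}(X(\bR)).\]

\begin{lemma}\label{rel1}
There is a monic class of degree $\mu(d+1)$ which restricts to zero on $B$.
\end{lemma}

\begin{proof}
Let $2^a\le d+1<2^{a+1}$. If $d+1=2^a$, we take $T^{d+1}$. Otherwise let
$2^b\le d+1-2^a<2^{b+1}$, so that $b<a$ and $\mu(d+1)=2^a+2^b$.

Let $R\subset H^*_{alg}(X(\bR))$ be the subring generated by the
Stiefel--Whitney classes of algebraic bundles. The ring $R$ and its
positive degree part $R^+$ are stable under the Steenrod squares. We
compute in the polynomial ring $R[T]$, where
$\chi Sq(T)=\sum_{j\ge 0}T^{2^j}$.

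First we consider $B_1$. The Wu class of the $d$-manifold $O$ is the
pull-back of the Wu class $v\in R$ of $X(\bR)$. The class $T|B_1$ extends
to $O$ as $w_1(e)$. We use Lemma \ref{wu} with $i=1$ and $k=2^a-1$, which
is possible since $2^{a+1}-1>d$. It shows that
\[ F=T^{2^a}+\sum_{j<a}v_{2^a-2^j}T^{2^j}\]
restricts to zero on $B_1$. Hence $TF|B$ is in the image of
$H_c^{2^a+1}(B-B_1)=H^{2^a+1}(B,B_1)$.

Next we consider $B-B_1$. It is obtained from the circle bundle $B_2$ by
deleting two points from each fiber, so it is a $d$-manifold. Each of the
two remaining arcs joins $e(x,o)$ to $e(x,-o)$. So an orientation of an arc
is the same as an orientation of $\Lambda_x$. Therefore the total
Stiefel--Whitney class of $B-B_1$ is the pull-back of that of the virtual
bundle $T_X-\cO(D)+\Lambda$. In particular its Wu class comes from an
element $v'\in R$. We use Lemma \ref{wu} with $i=2^a+1$ and $k=2^b-1$,
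which is possible since $2^a+2^{b+1}-1>d$. It shows that
\[ f=\sum_{j=0}^k v'_j\cdot \chi Sq^{k-j}(TF)\in R[T]\]
restricts to zero on $B$.

Modulo $R^+$, the polynomial $f$ is the part of degree $2^a+2^b$ in
\[ \chi Sq(T^{2^a+1})=\sum_{i,j\ge 0}T^{2^{a+i}+2^j}.\]
Since $b<a$, only $(i,j)=(0,b)$ contributes. So $f$ is monic.
\end{proof}

\begin{lemma}\label{rel2}
For a model as in Lemma \ref{curves}, there is a monic class of degree
$d$ which restricts to zero on $B$.
\end{lemma}

\begin{proof}
We have $H^d(B_2)=H^{d-1}(D(\bR))\cdot T$. So there is
$z\in H^{d-1}_{alg}(X(\bR))$ such that $T^d+zT$ vanishes on $B_2$. Its
restriction to $B$ then comes from $H^d_c(B-B_2)$. The projection
identifies $B-B_2$ with a closed subset of the $d$-manifold
$X(\bR)-D(\bR)$. Hence
\[ H^d_c(X(\bR)-D(\bR))\to H^d_c(B-B_2)\]
is surjective. So $T^d+zT+z'$ vanishes on $B$ for some
$z'\in H^d(X(\bR))$. The class $z'$ is a sum of classes of points, and
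thus it is algebraic.
\end{proof}

\section{The upper bound}

We keep the notation of $\S 4$.

\begin{lemma}\label{section}
Suppose that a monic class of degree $n-1$ restricts to zero on $B$. Then
there are a birational morphism of models $\pi:X'\to X$ and an algebraic
line subbundle $L\subset \pi^*V$ such that the induced map
$X'(\bR)\to P$ misses $B$.
\end{lemma}

\begin{proof}
The monic class comes from $H^{n-1}(P,B)\cong H_d(P-B)$. So its
Poincar\'e dual $c\in H_d(P)$ is an algebraic class which comes from
$P-B$. Integrating along the fibers, we see that $c$ maps to the
fundamental class of $X(\bR)$. By Lemma \ref{move}, we get a regular map
$h:N\to P$ which misses $B$, such that a general point of $X(\bR)$ has an
odd number of preimages in $N$. For an irreducible component of $N$ which
dominates $X$, the number of real preimages is congruent mod $2$ to the
degree of the extension of function fields. Replacing $N$ by a suitable
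component, we can therefore assume that $N$ is irreducible and that
$K'=\bR(N)$ has odd degree over $K$.

Since $N$ is compact, there is $\epsilon>0$ such that
$\la\theta\xi,\xi\ra>2\epsilon$ for all unit vectors $\xi$ whose line is
in $h(N)$. By (a), there is a regular quadratic form $\psi$ on $V$ with
\[ |\psi(\xi)-\la\theta\xi,\xi\ra+\epsilon|<\epsilon
\quad \text{for all unit vectors}\ \xi.\]
Then $\psi$ is positive on the lines in $h(N)$, and it is negative on the
lines in $B$.

The map $h$ gives a nonzero vector $\xi'$ over $K'$, and $\psi(\xi')$ is a
sum of squares in $K'$ by (b). So for some $m$, the form
$\psi\perp m\times\la -1\ra$ is isotropic over $K'$. By
Theorem \ref{springer} it is isotropic over $K$. Since $K$ is real, this
means that there is a vector $\xi\ne 0$ over $K$ such that $\psi(\xi)$ is
a sum of squares (possibly zero).

Choose $\pi:X'\to X$ so that $\xi$ generically spans a line subbundle $L$
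of $\pi^*V$. Then $\psi\ge 0$ on $L$ over a dense subset of $X'(\bR)$, and
hence everywhere. So $L$ misses $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
Suppose that $q$ is minimal weakly isotropic of dimension
$n>\min(d,\mu(d+1))$. Then $n\ge 3$, and $q$ is anisotropic. Take a good
model as in Lemma \ref{curves}. Multiplying the class in Lemma \ref{rel1}
or Lemma \ref{rel2} by a power of $T$, we get a monic class of degree
$n-1$ which vanishes on $B$. Let $L\subset\pi^*V$ be given by
Lemma \ref{section}.

By Lemma \ref{theta}, the continuous map $\theta|L:L\to \pi^*V$ is
injective, and $A$ is indefinite on the orthogonal complement of its
image. Both conditions are open. So by (a), they hold for some regular
map $L\to\pi^*V$. Thus $A$ is indefinite on an algebraic subbundle of rank
$n-1$ over $X'(\bR)$. By Lemma \ref{crit}, its generic fiber is a proper
weakly isotropic subform of $q$. This is a contradiction.
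\end{proof}

\section{Forms of dimension $2^a$}

Let $Ch^*(-)=CH^*(-)/2$ be the Chow ring mod $2$. We use the variety
\[ Y_a=\bP^1\times \bP^2\times \bP^4\times\dots\times \bP^{2^{a-1}},
\qquad \dim Y_a=2^a-1,\]
where $Y_0$ is a point. Each $\alpha\in Ch^1(Y_a)$ is the class of a
globally generated line bundle, which is generated by $2^a$ general
sections. Dualizing, we get a line subbundle
\[ L_{\alpha}\subset \cO^{2^a}\quad \text{with}\quad c_1(L_{\alpha})=\alpha.\]

\begin{lemma}\label{sum}
The sum of $\alpha^i$ over all $\alpha\in Ch^1(Y_a)$ is zero for
$0\le i<2^a-1$. It is the class of a point for $i=2^a-1$.
\end{lemma}

\begin{proof}
Write $\alpha=\sum c_jh_j$, where $c_j\in\bZ/2$ and $h_j$ is the
hyperplane class of $\bP^{2^j}$. Then $\alpha^i$ is the product of the
classes $\sum_j c_jh_j^{2^l}$, where $2^l$ runs over the terms in the
binary expansion of $i$. The sum over $(c_j)$ kills each monomial in
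which some $c_j$ does not occur. So the sum vanishes when $i$ has fewer
than $a$ nonzero digits. For $i=2^a-1$, we get
$\sum_{\sigma}\prod_j h_j^{2^{\sigma(j)}}$, with $\sigma$ running over the
permutations of $\{0,\dots,a-1\}$. Only the identity gives a nonzero term.
\end{proof}

\begin{lemma}\label{interp}
Let $Z$ be a smooth projective $\bR$-variety with
$\dim Z+1\le n(n+1)/2-2$. Let $t_1,\dots,t_{2s}$ be distinct real numbers.
Let $A_i$ and $A_i'$ be regular symmetric $n\times n$ matrices on
$Z(\bR)$, with $A_i$ indefinite. Then there is a regular indefinite
symmetric matrix $A$ on $Z(\bR)\times \bP^1(\bR)$ such that, for the
coordinate $t$ on $\bP^1$,
\[ A=A_i+(t-t_i)A_i'+O((t-t_i)^2)\quad \text{for each}\ i.\]
\end{lemma}

\begin{proof}
By interpolation in $t$, there is a regular symmetric matrix $A'$ with
these expansions. It is indefinite near the fibers $t=t_i$. Taking the
traceless part, we see that the space of indefinite matrices is homotopy
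equivalent to a sphere of dimension $n(n+1)/2-2$. So there is a continuous
indefinite matrix $A''$ which equals $A'$ near these fibers. The regular
function $\gamma=\prod(t-t_i)/(1+t^2)^s$ vanishes only at the $t_i$. Take a
regular symmetric matrix $C$ close to $(A''-A')/\gamma^2$, and put
$A=A'+\gamma^2C$.
\end{proof}

The following setting is used in this section and the next. Let $Y$ be a
product of projective spaces, and put
\[ X=Y\times \bP^1\times S,\qquad S=(\bP^1)^r,\qquad k=\bR(S).\]
Let $A$ be a regular indefinite symmetric $n\times n$ matrix on $X(\bR)$
with $\det A\not\equiv 0$. Its generic fiber $q$ is weakly isotropic by
Lemma \ref{crit}. We assume that
\[ (*)\quad q \text{ is not minimal over some extension } K
\text{ of odd degree of } \bR(X).\]
Then there is a vector $0\ne \xi\in K^n$ such that the hyperplane
$\xi^{\perp}$ (for the standard inner product) contains a weakly isotropic
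subform. So $q|\xi^{\perp}$ is not definite at any ordering of $K$. Take a
model $N$ of $K$ on which $\xi$ defines a morphism $N\to X\times\bP^{n-1}$.

\begin{lemma}\label{sign}
Suppose that $A$ is nondegenerate with exactly one negative
(resp. positive) eigenvalue at a point of $N(\bR)$. Then
$\la A^{-1}\xi,\xi\ra\ge 0$ (resp. $\le 0$) at this point.
\end{lemma}

\begin{proof}
The hyperplane $\xi^{\perp}$ is the $A$-orthogonal complement of
$A^{-1}\xi$, and the value of $A$ on this vector is
$\la A^{-1}\xi,\xi\ra$. If the inequality fails, then $A$ is definite on
$\xi^{\perp}$ at this point. By (c), the form $q|\xi^{\perp}$ is then
definite at an ordering of $K$.
\end{proof}

Let $N_k$ be the generic fiber of $N\to S$. We push its class forward to
$(Y\times\bP^1\times\bP^{n-1})_k$ and restrict it to a fiber $t=t_0$ with
$t_0\in\bR$. The result does not depend on $t_0$. It has the form
\[ \sum_{j=0}^{n-1} z_jT^{n-1-j},\qquad z_j\in Ch^j(Y),\]
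where $T$ is the hyperplane class of $\bP^{n-1}$. We have $z_0=1$, because
$[K:\bR(X)]$ is odd.

Let $\Pi\subset \cO_Y^n$ be a subbundle of rank $n-\dim Y$. Denote by
$I(\Pi)\in\bZ/2$ the intersection number of $N_k$ with
$\bP(\Pi)\times\{t_0\}$. If $\Pi$ is a line bundle with class $\alpha$, or
a sum of two line bundles with classes $\alpha$ and $\beta$, then
respectively
\begin{equation}\label{number}
 I(\Pi)=\deg\sum_j z_j\alpha^{n-1-j},\qquad
 I(\Pi)=\deg\sum_{i+i'+j=n-2}z_j\,\alpha^i\beta^{i'}.
\end{equation}

\begin{thm}\label{one}
Let $n=2^a\ge 4$. There is a form of dimension $n$ over
$\bR(x_1,\dots,x_n)$ which is minimal weakly isotropic over each extension
of odd degree of $\bR(x_1,\dots,x_d)$, for all $d\ge n$.
\end{thm}

\begin{proof}
Let $Y=Y_a$. Choose distinct real numbers $t_{\alpha}$ for
$\alpha\in Ch^1(Y)$. By Lemma \ref{interp}, there is a regular indefinite
matrix $A$ on $Y(\bR)\times\bP^1(\bR)$ whose value on the fiber
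$t=t_{\alpha}$ is the reflection which is $-1$ on $L_{\alpha}$ and $1$ on
$L_{\alpha}^{\perp}$. We pull it back to $X$, with $r=d-n$.

Suppose $(*)$. From (\ref{number}) and Lemma \ref{sum}, we get
$\sum_{\alpha}I(L_{\alpha})=1$. So $I(L_{\alpha})=1$ for some $\alpha$. The
intersection product is represented by a zero-cycle on the preimage of
$\bP(L_{\alpha})\times\{t_{\alpha}\}$ in $N_k$ (\cite[Chapter 6]{Fu}). Hence
this preimage has a closed point of odd degree over $k$. Its residue field
is real. At this point $A$ is the above reflection and $\xi\in L_{\alpha}$,
so that $\la A^{-1}\xi,\xi\ra=-|\xi|^2<0$. This contradicts
Lemma \ref{sign} and (d).
\end{proof}

\section{Forms of dimension $2^a+2^b$}

Here we prescribe matrices of rank $2$ on the special fibers. We also need
$a+1$ extra variables, in order to have an anisotropic form of dimension
$n$ with prescribed signs.

\begin{thm}\label{two}
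Let $n=2^a+2^b$ with $0\le b<a$. There is a form of dimension $n$ over
$\bR(x_1,\dots,x_{n+a})$ which is minimal weakly isotropic over each
extension of odd degree of $\bR(x_1,\dots,x_d)$, for all $d\ge n+a$.
\end{thm}

We first construct the form. Let $Y=Y_a\times Y_b$, which has dimension
$n-2$. Let $r=d-n+1\ge a+1$, and let $u_1,\dots,u_r$ be the coordinates of
$S$. The functions
\[ \tau_j=(u_j^2+2)/(u_j^2+1),\qquad 1\le j\le a+1\]
are regular and positive on $S(\bR)$. Since $n\le 2^{a+1}$, we can choose
distinct square-free monomials $m_1,\dots,m_n$ in the $\tau_j$. Consider the
diagonal form
\[ \varphi=\la m_1,\dots,m_{2^a},-m_{2^a+1},\dots,-m_n\ra.\]
The $\tau_j$ are part of a system of local parameters at a complex point of
$S$. So $k$ has a valuation for which the values of the $m_i$ are distinct
modulo twice the value group. Hence $\varphi$ is anisotropic over $k$.

For $\alpha\in Ch^1(Y_a)$ and $\beta\in Ch^1(Y_b)$, we have the subbundle
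\[ \Pi=\Pi_{\alpha\beta}=L_{\alpha}\oplus L_{\beta}\subset
\cO^{2^a}\oplus\cO^{2^b}=\cO_Y^n.\]
At each real point, $\varphi|\Pi$ has signature $(1,1)$. Let
$A_{\alpha\beta}$ be the symmetric matrix which is zero on $\Pi^{\perp}$, and
which on $\Pi$ is the inverse of the self-adjoint operator representing
$\varphi|\Pi$. Let $A'_{\alpha\beta}$ be the orthogonal projection to
$\Pi^{\perp}$. Both are regular on the real points of
$Z=Y\times(\bP^1)^{a+1}$, and
\[ \dim Z+1=n+a\le 2n-2\le n(n+1)/2-2.\]
Choose distinct real numbers $t_{\alpha\beta}$, apply Lemma \ref{interp} to
these data, and pull back the resulting matrix $A$ to $X$.

Fix $(\alpha,\beta)$ and put $g=t-t_{\alpha\beta}$. With respect to
$\Pi\oplus\Pi^{\perp}$, we have
\begin{equation}\label{block}
 A=\begin{pmatrix}(\varphi|\Pi)^{-1}+O(g^2)& O(g^2)\\
                   O(g^2)& g+O(g^2)\end{pmatrix}.
\end{equation}
In particular $\det A\not\equiv 0$, and we are in the setting of $\S 6$.

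\begin{lemma}\label{even}
Under the assumption $(*)$, we have $I(\Pi_{\alpha\beta})=0$ for all
$\alpha,\beta$.
\end{lemma}

\begin{proof}
By (\ref{block}) and compactness, there is $\delta>0$ such that $A$ is
nondegenerate for $0<|g|<\delta$, with exactly one negative eigenvalue if
$g>0$, and exactly one positive eigenvalue if $g<0$. So Lemma \ref{sign} gives
$g\la A^{-1}\xi,\xi\ra\ge 0$ on this part of $N(\bR)$. If $\xi\in\Pi$, then
inverting (\ref{block}), we see
\[ \la A^{-1}\xi,\xi\ra=\varphi(\xi)+O(g^2)|\xi|^2.\]
Hence, for $\delta$ small enough, there is a real constant $M$ such that on
$N(\bR)$
\begin{equation}\label{ineq}
 g\varphi(\xi)+Mg^2|\xi|^2\ge 0\qquad
 \text{whenever}\ \ \xi\in\Pi,\ \ 0<|g|<\delta.
\end{equation}

Suppose $I(\Pi)=1$. The intersection product of $N_k$ with
$\bP(\Pi)\times\bP^1$ is represented by a $1$-cycle supported on the closed
subset of $N_k$ where $\xi\in\Pi$ (\cite[Chapter 6]{Fu}). This cycle has odd
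degree over $\bP^1_k$. So that subset contains an integral curve whose
function field $F$ has odd degree over $k(t)$. Then the place $g=0$ of
$k(t)$ extends to a discrete valuation $\nu:F^*\twoheadrightarrow\bZ$ such
that $\nu(g)$ is odd, and such that the residue field $\kappa$ has odd degree
over $k$.

Represent $\xi$ at the generic point of this curve by a primitive vector
over the valuation ring of $\nu$. By Theorem \ref{springer}, the form
$\varphi$ is anisotropic over $\kappa$. So $\varphi(\xi)$ is a unit. The field
$\kappa$ is real, and an ordering of $\kappa$ lifts to two orderings of $F$
compatible with $\nu$. They give the same sign to each unit, and they give
opposite signs to $g$, since $\nu(g)$ is odd. Take the one with
$g\varphi(\xi)<0$. In this ordering $0<|g|<\delta$. Moreover
\[ \nu(g\varphi(\xi))=\nu(g)<\nu(Mg^2|\xi|^2),\]
so the left hand side of (\ref{ineq}) is negative. This contradicts (d).
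\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Suppose $(*)$. From (\ref{number}), we have
\[ \sum_{\alpha,\beta}I(\Pi_{\alpha\beta})
 =\deg\sum_{i+i'+j=n-2}z_j\Big(\sum_{\alpha}\alpha^i\Big)
  \Big(\sum_{\beta}\beta^{i'}\Big).\]
By Lemma \ref{sum}, a nonzero term must have $i\ge 2^a-1$ and
$i'\ge 2^b-1$. So only the term $(i,i',j)=(2^a-1,2^b-1,0)$ remains, and the
sum is $1$. This contradicts Lemma \ref{even}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2) and (3)]
The hyperbolic plane shows $w(K)\ge 2$. The other cases follow from
Lemma \ref{odd} together with Theorem \ref{one} and Theorem \ref{two}.
\end{proof}

\section{$w(K)$ for large $d$}

\begin{proof}[Proof of Corollary \ref{values}]
For $d=2^a$, we combine (1) and (2) in Theorem \ref{main}. In the second case
we have $2^a+2^b\le d+1<2^a+2^{b+1}$. So $\mu(d+1)=2^a+2^b$, and we combine
(1) and (3).
\end{proof}

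For fixed $b<a$, the corollary misses at most $a+1$ of the integers $d$ with
$\mu(d)=2^a+2^b$. So the number of $d\le m$ which it misses is
$O((\log m)^3)$. For all other $d$, we have $w(K)=\mu(d)$ for every real
function field $K$ of dimension $d$.

\begin{cor}
For each $d\ge 2$, let $K_d$ be a real function field of dimension $d$. Then
\[ \mu(d-[\log_2d])\le w(K_d)\le \mu(d+1),\]
and we have
\[ \liminf_{d\to\infty}\, w(K_d)/d=3/4,\qquad
   \limsup_{d\to\infty}\, w(K_d)/d=1.\]
\end{cor}

\begin{proof}
Let $a=[\log_2d]$. If $\mu(d-a)\le 2^a$, the lower bound follows from
Theorem \ref{main} (2). Otherwise $\mu(d-a)=2^a+2^b$ with $b<a$, and it
follows from (3). The upper bound is in (1). Next note that
$3m/4<\mu(m)\le m$ for all $m$. So all limit points of $w(K_d)/d$ lie in
$[3/4,1]$. By Corollary \ref{values}, the two endpoints are the limits along
$d=2^{a+1}-2$ and $d=2^a$.
\end{proof}

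\begin{cor}
The field $\bR(x_1,x_2,\dots)$ in infinitely many variables has $w=\infty$.
\end{cor}

\begin{proof}
A proper weakly isotropic subform of a form in Theorem \ref{one} would be
defined, and weakly isotropic, over some $\bR(x_1,\dots,x_d)$. So these forms
stay minimal.
\end{proof}

\end{document}
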